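\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\scs}{\operatorname{scs}}

\title{\bf An elementary proof of the bounds on the minimum critical set of a Latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\sf critical set} of a Latin square $L$ is a minimal set of entries
that determines $L$, and $\scs(L)$ is the least size of such a set.
Ghandehari, Hatami and Mahmoodian bounded the maximum of $\scs(L)$ over
the Latin squares of order $n$, using the Br\'egman and van der Waerden
inequalities for permanents. We replace both inequalities by one
injection and prove that, for every $n$,
$$n^2-e\,n^{5/3}<\max\scs(L)<n^2-\frac{\sqrt{\pi}}{2}\,n^{3/2}.$$
This is their theorem with its error term removed. A separate short
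argument shows that $5/3$ is the correct exponent.
\end{abstract}

\noindent{\sc Keywords:} Critical sets; Partial Latin squares; Alternating paths.

\section{Introduction}

A {\sf partial Latin square} of order $n$ is an $n\times n$ array in
which some cells hold a symbol from $\{1,\ldots,n\}$, with no symbol
repeated in a row or in a column. We identify it with its set of
{\sf entries}, writing $(i,j;k)$ for the symbol $k$ in row $i$ and column
$j$. Its empty cells are its {\sf holes}, and it is a {\sf Latin square}
if it has none. We write $L(n)$ for the number of Latin squares of order
$n$.

A subset of a Latin square $L$ is {\sf uniquely completable} if it lies
in no other Latin square of the same order. The minimal subsets of this
kind are the {\sf critical sets} of $L$, a notion due to
Nelder~\cite{Nelder}. Thus $\scs(L)$, the least size of a critical set of
$L$, is also the least size of a uniquely completable subset of $L$. In a
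recent preprint, Bean~\cite{Bean} shows that the minimum of $\scs(L)$
over the squares of order $n$ is $\lfloor n^2/4\rfloor$. For the maximum,
Ghandehari, Hatami and Mahmoodian~\cite{GHM} proved that
\begin{equation}\label{old}
n^2-(e+o(1))\,n^{5/3}\le\max\scs(L)\le n^2-\frac{\sqrt{\pi}}{2}\,n^{3/2}.
\end{equation}

Most of the work in~\cite{GHM} goes into the lower bound. It rests on the
fact that partial Latin squares with many holes are fewer than Latin
squares. The first number is bounded above by Br\'egman's inequality, the
second is bounded below by the Egorychev--Falikman theorem (van der
Waerden's conjecture), and the two bounds are compared by an asymptotic
calculation. The later work of Hatami and Qian~\cite{HQ} uses the same
two estimates. We estimate neither number. Instead we bound their ratio
directly, by filling the holes one at a time.

Section~2 proves the upper bound. The random construction there is that
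of~\cite{GHM}, and only the calculation is shortened. Section~3 contains
the new counting argument, and Section~4 deduces the lower bound.
Together these sections give, for every $n\ge1$,
$$n^2-e\,n^{5/3}<\max\scs(L)<n^2-\frac{\sqrt{\pi}}{2}\,n^{3/2},$$
which implies~(\ref{old}). Section~5 is not needed for this. It shows that
$\max\scs(L)\le n^2-n^{5/3}/8$, closing the gap between the two
exponents, a problem raised in~\cite{HQ}.

No result from the papers cited is used in the proofs. We need two
standard inequalities, both of which can be read off from power series:
\begin{equation}\label{fact}
m!>(m/e)^m\qquad(m=1,2,\ldots),
\end{equation}
\begin{equation}\label{cosh}
\cosh u<e^{u^2/2}\qquad(u>0).
\end{equation}

\section{The upper bound}

Following~\cite{GHM}, we order the entries at random and erase those that
are forced by their predecessors.

\begin{theorem}\label{upper}
If $L$ is a Latin square of order $n$, then
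$\scs(L)<n^2-\frac{\sqrt{\pi}}{2}\,n^{3/2}$.
\end{theorem}
\begin{proof}
Give the entries of $L$ independent weights, uniform in $[0,1]$. For an
entry $(i,j;k)$, each symbol other than $k$ appears once in row $i$ and
once in column $j$. This gives $n-1$ disjoint pairs of entries. Erase
$(i,j;k)$ if each of these pairs has a member heavier than $(i,j;k)$.
What remains is uniquely completable: if the erased cells are refilled
from heaviest to lightest, then at each step every wrong symbol is
already present in the row or in the column.

An entry of weight $x$ is erased with probability $(1-x^2)^{n-1}$. By the
substitution $x=\tanh u$ and Inequality~(\ref{cosh}), the expected number
of erased entries is
$$n^2\int_0^1(1-x^2)^{n-1}\,dx
=n^2\int_0^\infty\frac{du}{\cosh^{2n}u}
>n^2\int_0^\infty e^{-nu^2}\,du=\frac{\sqrt{\pi}}{2}\,n^{3/2}.$$
Some choice of weights erases at least the expected number.
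\end{proof}

\section{Counting partial Latin squares}

For a set $H$ of cells, let $N(H)$ be the number of partial Latin squares
of order $n$ whose set of holes is exactly $H$. In particular
$N(\emptyset)=L(n)$. The next lemma is a counting form of the alternating
path step in K\H{o}nig's proof of his edge-colouring
theorem~\cite{Konig}. For vertex colourings of bipartite graphs, analogous
inequalities appear in Ferreira and Sokal~\cite{FS} and in Csikv\'ari and
Lin~\cite{CL}, who also apply theirs one edge at a time.

\begin{lemma}\label{fill}
Let $(i,j)\in H$, and suppose that $H$ has $r$ cells in row $i$ and $c$
cells in column $j$. Then
$$r\,c\,N(H)\le n\,N(H\setminus\{(i,j)\}).$$
\end{lemma}
\begin{proof}
The left side counts the triples $(P,a,b)$ in which $P$ is a partial
Latin square with hole set $H$, $a$ is a symbol missing from row $i$ of
$P$, and $b$ is a symbol missing from column $j$ of $P$.

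Regard $P$ as a bipartite graph on the rows and columns, in which each
entry is an edge coloured by its symbol. If $a\ne b$, take the maximal
path that starts at column $j$ and has colours $a,b,a,\ldots$; it may have
no edges. Since column $j$ misses $b$, this path is a whole component of
the subgraph with colours $a$ and $b$. It enters rows only along edges of
colour $a$, so it avoids row $i$. Exchange $a$ and $b$ along the path. If
$a=b$, change nothing.

In both cases we now have a partial Latin square in which $a$ is missing
from both row $i$ and column $j$. Write $a$ in the cell $(i,j)$, and call
the result $Q$. Its hole set is $H\setminus\{(i,j)\}$.

The pair $(Q,b)$ determines $(P,a,b)$: read $a$ from the cell $(i,j)$,
empty that cell, and, if $a\neq b$, exchange $a$ and $b$ again on the
component of column $j$. There are at most $n\,N(H\setminus\{(i,j)\})$
pairs $(Q,b)$.
\end{proof}

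\begin{theorem}\label{number}
At most $\dfrac{n^{5m}}{m!^3}\,L(n)$ partial Latin squares of order $n$
have exactly $m$ holes.
\end{theorem}
\begin{proof}
Let $H$ be a set of $m$ cells, with $r_i$ in row $i$ and $c_j$ in column
$j$. Remove the cells of $H$ one by one, applying Lemma~\ref{fill} each
time. Row $i$ contributes the factors $r_i,r_i-1,\ldots,1$, and the
columns behave in the same way. Hence
\begin{equation}\label{shape}
N(H)\le\frac{n^m\,L(n)}{\prod_i r_i!\,\prod_j c_j!}.
\end{equation}
The multinomial coefficients $m!/\prod_i r_i!$ and $m!/\prod_j c_j!$ are
each at most $n^m$, so $N(H)\le n^{3m}L(n)/m!^2$. Finally, there are
$\binom{n^2}{m}\le n^{2m}/m!$ choices of $H$.
\end{proof}

When $H$ is the whole array, (\ref{shape}) reads
$L(n)\ge n!^{2n}/n^{n^2}$. So the bound that~\cite{GHM} takes from van der
Waerden's conjecture (see \cite[Theorem~17.2]{vLW}) is here a by-product.

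\section{The lower bound}

We finish with the pigeonhole argument of~\cite{GHM}.

\begin{theorem}\label{lower}
For every $n$, some Latin square $L$ of order $n$ has
$\scs(L)>n^2-e\,n^{5/3}$.
\end{theorem}
\begin{proof}
Put $m=\lceil e\,n^{5/3}\rceil$. If $L$ fails the stated inequality, then
$\scs(L)\le n^2-m$. By adding entries of $L$ to a smallest critical set,
we obtain a partial Latin square with exactly $m$ holes whose only
completion is $L$. Different squares $L$ give different partial squares.
By Theorem~\ref{number} and Inequality~(\ref{fact}), the proportion of
Latin squares that fail is therefore at most
$$\frac{n^{5m}}{m!^3}<\left(\frac{e\,n^{5/3}}{m}\right)^{3m}\le1.$$
So at least one square satisfies the inequality.
\end{proof}

Theorems~\ref{upper} and~\ref{lower} complete the proof of~(\ref{old}).
If Stirling's bound $m!\ge\sqrt{2\pi m}\,(m/e)^m$ is used in place
of~(\ref{fact}), the proportion above is seen to be at most
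$(2\pi m)^{-3/2}$. Thus the inequality of Theorem~\ref{lower} holds for
almost all Latin squares.

\section{Sharpness of the exponent}

The following theorem is stronger than Theorem~\ref{upper} for large $n$.
Its proof combines two known ideas. The first is to select a substructure
by random labels, as done by Foucaud, Krivelevich and Perarnau~\cite{FKP}
for graphs. Closest to our setting is its use by Nie, Spiro and
Verstra\"ete~\cite{NSV}, who obtain triangle-free subsystems of size
$n^{5/3-o(1)}$ in random triple systems of density $1/n$. The second is
the sum of squares from Strassen's degeneration of the matrix
multiplication tensor~\cite{Strassen}.

\begin{theorem}\label{sharp}
If $L$ is a Latin square of order $n$, then $\scs(L)\le n^2-n^{5/3}/8$.
\end{theorem}
\begin{proof}
Let $t=\lceil(4n)^{1/3}\rceil$, so that $t\le3n^{1/3}$. Give the rows,
columns and symbols independent labels $\alpha_i$, $\beta_j$, $\gamma_k$,
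uniform in $\{0,\ldots,t-1\}$. Call a triple $(i,j;k)$ {\sf balanced} if
$\alpha_i+\beta_j=\gamma_k$. For $(i,j;k)\in L$ and $k'\ne k$, define $i'$
and $j'$ by $(i',j;k'),(i,j';k')\in L$, and call $k'$ a {\sf rival} of
$(i,j;k)$ if
$$\alpha_{i'}=\alpha_i,\qquad\beta_{j'}=\beta_j,\qquad\gamma_{k'}=\gamma_k.$$
Let $T$ be the set of balanced entries of $L$ that have no rival.

An entry is balanced with probability $\binom{t+1}{2}/t^3\ge1/(2t)$. Given
its three labels, each $k'\ne k$ is a rival with probability
$t^{-3}\le1/(4n)$, because $i'\ne i$ and $j'\ne j$. Hence the labels can be
chosen so that
$$|T|\ge n^2\cdot\frac{1}{2t}\cdot\frac34\ge\frac{n^{5/3}}{8}.$$

It remains to show that a Latin square $L'$ of order $n$ containing
$L\setminus T$ equals $L$. The sum of $(\alpha_i+\beta_j-\gamma_k)^2$ over
all entries is the same for $L$ and $L'$. Indeed, each term of the expanded
square depends on at most two of $i,j,k$, and in a Latin square any two
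coordinates take each pair of values exactly once. The entries of
$L\setminus L'$ lie in $T$ and contribute zero. So the entries of
$L'\setminus L$ also contribute zero, which means that they are balanced.

Suppose that $(i,j;k')\in L'\setminus L$. The entries $(i,j;k)$,
$(i',j;k')$ and $(i,j';k')$ of $L$ conflict with it, so they lie in
$L\setminus L'\subseteq T$. All four triples are then balanced, which
gives $\gamma_{k'}=\gamma_k$, $\alpha_{i'}=\alpha_i$ and
$\beta_{j'}=\beta_j$. Thus $k'$ is a rival of $(i,j;k)\in T$, a
contradiction.
\end{proof}

Hatami and Qian~\cite{HQ} call $\max\scs(L)$ the teaching dimension of the
Latin squares of order $n$, and they ask for an improvement of either
exponent in~(\ref{old}). Theorems~\ref{lower} and~\ref{sharp} show that
this dimension is $n^2-\Theta(n^{5/3})$.

\begin{thebibliography}{99}

\bibitem{Bean}
R. Bean, A counting proof for the smallest critical set in a Latin square,
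arXiv:2610.18199, 2026.

\bibitem{CL}
P. Csikv\'ari and Z. Lin, Sidorenko's conjecture, colorings and
independent sets, arXiv:1603.05888, 2016.

\bibitem{FS}
S.J. Ferreira and A.D. Sokal, Antiferromagnetic Potts models on the square
lattice: a high-precision Monte Carlo study, {\it J. Stat. Phys.} 96
(1999), 461--530.

\bibitem{FKP}
F. Foucaud, M. Krivelevich and G. Perarnau, Large subgraphs without short
cycles, {\it SIAM J. Discrete Math.} 29 (2015), 65--78.

\bibitem{GHM}
M. Ghandehari, H. Hatami and E.S. Mahmoodian, On the size of the minimum
critical set of a Latin square, {\it Discrete Math.} 293 (2005), 121--127;
arXiv:math/0701015.

\bibitem{HQ}
H. Hatami and Y. Qian, Teaching dimension, VC dimension, and critical sets
in Latin squares, {\it J. Comb.} 9 (2018), 9--20; arXiv:1606.00032.

\bibitem{Konig}
D. K\H{o}nig, \"Uber Graphen und ihre Anwendung auf Determinantentheorie
und Mengenlehre, {\it Math. Ann.} 77 (1916), 453--465.

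\bibitem{vLW}
J.H. van Lint and R.M. Wilson, {\it A Course in Combinatorics}, Cambridge
University Press, 1992.

\bibitem{Nelder}
J. Nelder, Critical sets in Latin squares, {\it CSIRO Division of
Mathematics and Statistics Newsletter} 38 (1977).

\bibitem{NSV}
J. Nie, S. Spiro and J. Verstra\"ete, Triangle-free subgraphs of
hypergraphs, {\it Graphs Combin.} 37 (2021), 2555--2570; arXiv:2004.10992.

\bibitem{Strassen}
V. Strassen, Relative bilinear complexity and matrix multiplication,
{\it J. Reine Angew. Math.} 375/376 (1987), 406--443.

\end{thebibliography}

\end{document}
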